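\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\parag}[1]{\paragraph{\normalfont\scshape #1.}}
\newcommand{\fin}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Versal families of themes by first order equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

We give a short, self-contained proof of D.~Barlet's theorem on deformations of
primitive themes. The standard family with given fundamental invariants is
holomorphic and versal, and it is universal when all its members are stable. In
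rank $k$ they are all stable if the roots of the Bernstein polynomial are at
mutual distance at least $k-1$. The proof consists of computations with
operators $b\,\partial_b-\rho$ on formal series. It also recovers Barlet's
example in which no universal family exists, and shows that his condition on the
roots is necessary for all members to be stable.

\parag{Key words} Theme, (a,b)-module, vanishing period, versal family,
Frobenius method.

\parag{AMS Classification} 32S05, 32S25, 32S40.

\tableofcontents

\section*{Introduction.}

Themes were introduced in [B.09b] to encode the filtered differential equation
of a single vanishing period. Fix $\lambda\in\,]0,1]\cap\mathbb{Q}$. The space
of formal expansions
$$\Xi:=\bigoplus_{j\geq 0}\C[[s]]\,s^{\lambda-1}(\log s)^j$$
carries the operators $a=\times s$ and $b=\int_0^s$. They satisfy $ab-ba=b^2$
and make $\Xi$ a module over the $b$-adic completion $\A$ of the algebra defined
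by this relation. A {\bf $[\lambda]$-primitive theme}, called simply a
{\bf theme} below, is a module isomorphic to
$\A\varphi=\sum_\nu\C[[b]]\,a^\nu\varphi$ for some $\varphi\in\Xi$. A theme of
rank $k$ over $\C[[b]]$ is {\bf stable} if it has an endomorphism of rank $k-1$.

The discrete data of a theme of rank $k$ are its {\bf fundamental invariants},
recalled in 1.2. They are a number $\lambda_1>k-1$ in $\lambda+\mathbb{Z}$ and
integers $p_1,\dots,p_{k-1}\geq0$; one puts $\lambda_{j+1}:=\lambda_j+p_j-1$.
Fix such data. For $j\in[1,k-1]$ let $V_j\subset\C[b]$ be spanned by
$1,b,\dots,b^{k-j-1}$ and $b^{q_j}$, where $q_j$ is the first of the sums
$$p_j,\quad p_j+p_{j+1},\quad\dots,\quad p_j+\dots+p_{k-1}$$
which is at least $k-j$. If there is none, $b^{q_j}$ is omitted. Let $\cS$ be
the manifold of those $\sigma=(S_1,\dots,S_{k-1})\in\prod V_j$ for which each
$S_j$ has constant term $1$ and a non-zero coefficient of $b^{p_j}$. The
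{\bf standard family} is
$$E(\sigma):=\A\big/\A\,(a-\lambda_1b)S_1^{-1}(a-\lambda_2b)\cdots
S_{k-1}^{-1}(a-\lambda_kb),\qquad\sigma\in\cS .$$

\bigskip

The main theorem of [B.09b] consists of the following statements (see there
Theorems 3.3.3, 4.2.2 and 4.3.3, Corollaries 3.1.4 and 4.3.4, and Proposition
4.4.1). We prove all of them.

\begin{enumerate}
\item The standard family is a holomorphic family of themes with the given
invariants. It contains every such theme, and it is versal at each point
(Theorem \ref{main}).
\item A stable theme occurs in it only once (Theorem \ref{unique}). If all
themes with the given invariants are stable, the family is universal
(Corollary \ref{universal}).
\item They are all stable if $p_j\geq k-1$ for every $j$ (Theorem \ref{gaps}).
\item For $k=3$ and $p_1=p_2=1$ there are stable themes, and none of them has a
universal deformation (Proposition \ref{counter}).
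\end{enumerate}

The only proof known to us is Barlet's, given in [B.09b] and revised in [B.11]
and [B.15]; see [B.21] for a survey. It rests on the classification of regular
(a,b)-modules of rank $2$ [B.93], on the exactness of
$\mathrm{Hom}(-,\Xi)$ [B.05], and on the structure theorem for monogenic
modules [B.09a]. It then goes through an index formula for $\mathrm{Ext}$, a
theorem on injections between themes, a separate study of families of rank $2$,
a criterion of holomorphy, and duality in families. None of these is used here,
and the proofs below quote no result on (a,b)-modules.

Three arguments account for the saving.
\begin{itemize}
\item The spaces $V_j$ come from a chain of bijections between hyperplanes
(Lemma \ref{suppl}). No dimension is counted, so the argument holds as it stands
with holomorphic parameters.
\item A family is put in triangular form by factoring one differential operator
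(Lemma \ref{frob}). This only requires the fibres to be themes, so holomorphy in
Barlet's sense turns out to be automatic.
\item Stability is read off from one recursion, formula (\ref{rec}), for the
matrix of the logarithm of the monodromy. The same recursion gives the converse
of statement~3, which we have not seen elsewhere and prove in the appendix.
\end{itemize}

Several ideas are borrowed. Standard bases, the normalization of
$S_{k-1},\dots,S_1$ in this order, and the use of endomorphisms to obtain
uniqueness are Barlet's. The two computations in 1.2 are in substance also his
([B.09b], 2.2 and [B.11], 3.1); we carry them out after the usual formal Laplace
transform. Lemma \ref{frob} is the classical recursion of Frobenius [Fr.1873],
together with the equally classical factorization into first order operators
(see [Fl.1879]). A similar factorization gives the local normal form of
operators with maximally unipotent monodromy in [Bo.13].

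\section{Themes.}

\subsection{Notations and standard bases.}

Let $R:=\cO(U)$, where $U$ is a reduced complex space, and let $B:=R[[b]]$. The
case $R=\C$ is that of a point. An {\bf (a,b)-module over $R$} is a free
$B$-module $E$ of finite rank with an $R$-linear map $a$ such that
$aS=Sa+b^2\partial_bS$ for $S\in B$. Its fibres are obtained by evaluating
coefficients at the points of $U$. On $E[b^{-1}]$ we put $\theta:=b^{-1}a$, so
that $\theta S=S\theta+b\,\partial_bS$. In particular $\theta b=b(\theta+1)$.

Let $\ell$ be a variable, to be thought of as $\log b$, and put
$$\Xi_R:=b^\lambda B[\ell],\qquad N:=\partial_\ell,\qquad
\theta:=b\,\partial_b+N,\qquad a:=b\theta .$$
The operator $N$ commutes with $a$ and with $B$. The $\C[[b]]$-linear map
$b^\lambda\ell^j\mapsto s^{\lambda-1}(\log s)^j$ identifies $\Xi_\C$ with $\Xi$,
since on both sides these elements form a basis $(\varepsilon_j)$ with
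$a\varepsilon_j=b(\lambda\varepsilon_j+j\varepsilon_{j-1})$. The {\bf degree} of
an element of $\Xi_R$ is its degree in $\ell$.

Put $\rho_j:=\lambda_j-(k-j)$; the $-\rho_j$ are the roots of the Bernstein
polynomial. Giving $\lambda_1,p_1,\dots,p_{k-1}$ amounts to giving
$$\rho_1\leq\dots\leq\rho_k\ \text{ in }\ \lambda+\mathbb{N},
\qquad\text{with}\quad p_j=\rho_{j+1}-\rho_j .$$

\begin{defn}
A {\bf standard basis} of $E$, with {\bf coefficients}
$S_1,\dots,S_{k-1}$ in $1+bB$, is a $B$-basis $e_1,\dots,e_k$ such that
\begin{equation}\label{e}
(a-\lambda_1b)e_1=0,\qquad(a-\lambda_{j+1}b)e_{j+1}=S_je_j\quad(1\leq j<k).
\end{equation}
We write $c_j$ for the coefficient of $b^{p_j}$ in $S_j$, and
$F_j:=Be_1+\dots+Be_j$.
\end{defn}

We identify $F_j/F_{j-1}$ with $b^{\lambda_j}B\subset\Xi_R$ by
$e_j\mapsto b^{\lambda_j}$; this respects $a$. For $0\leq j<k$ put
\begin{align*}
P_j&:=(a-\lambda_{j+1}b)S_{j+1}^{-1}\cdots S_{k-1}^{-1}(a-\lambda_kb),\\
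Q_j&:=(\theta-\rho_{j+1})S_{j+1}^{-1}\cdots S_{k-1}^{-1}(\theta-\rho_k).
\end{align*}
Then $P_0e_k=0$ and $P_je_k=S_je_j$ for $j\geq1$. As $a^ie_k\equiv e_{k-i}$
modulo $bE$, the elements $e_k,ae_k,\dots,a^{k-1}e_k$ also form a basis. So for
$R=\C$ we have $E\simeq\A/\A P_0$. In particular $E(\sigma)$ is the module with
a standard basis of coefficients $\sigma$.

The identity $(a-\lambda_ib)\,b^{k-i}=b^{k-i+1}(\theta-\rho_i)$ shows that
$P_j=b^{k-j}Q_j$. It also shows that, in terms of $z_j:=b^{j-k}e_j$, the
relations (\ref{e}) read
\begin{equation}\label{z}
(\theta-\rho_1)z_1=0,\qquad(\theta-\rho_{j+1})z_{j+1}=S_jz_j\quad(1\leq j<k).
\end{equation}

\subsection{Structure of themes.}

\begin{prop}[Integration]\label{int}
Let $E$ have a standard basis. The system {\rm(\ref{z})} has a solution in
$\Xi_R$ with $z_1=b^{\rho_1}$. For each solution there is $t\in R$ such that
\begin{equation}\label{top}
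z_j=t\,c_1\cdots c_{j-1}\,b^{\rho_j}\frac{\ell^{\,j-1}}{(j-1)!}
+(\text{terms of degree}<j-1)\qquad(1\leq j\leq k).
\end{equation}
For $R=\C$, the module $E$ is a theme if and only if no $c_j$ vanishes.
\end{prop}

\parag{Proof} On $b^\mu R[\ell]$ the operator $\theta-\rho$ acts as
$\mu-\rho+N$. For $\mu\neq\rho$ this is a bijection preserving the degree, and
for $\mu=\rho$ it is $\partial_\ell$. So the first equation says
$z_1=tb^{\rho_1}$, and the others can be solved in turn, separately for each
power of $b$. From $S_jz_j$ to $z_{j+1}$ the degree can rise only through the
term in $b^{\rho_{j+1}}$, which is integrated in $\ell$. The coefficient of
$b^{\rho_{j+1}}$ in $S_jb^{\rho_j}$ is $c_j$, whence (\ref{top}).

A solution defines a morphism $E\to\Xi_R$ by $e_j\mapsto b^{k-j}z_j$. Every
morphism arises in this way, because (\ref{z}) and $z_k\in\Xi_R$ force all
$z_j$ to lie in $\Xi_R$. Let $R=\C$. If no $c_j$ vanishes and $t=1$, the $z_j$
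have distinct degrees, so $E\simeq\A z_k$. If some $c_j$ vanishes, every
morphism takes values of degree $\leq k-2$, so it has rank less than $k$. \fin

\begin{prop}[Differentiation]\label{diff}
Let $\varphi\in\Xi$ have degree $k-1$. For suitable
$\rho_1\leq\dots\leq\rho_k$ in $\lambda+\mathbb{N}$, the theme $\A\varphi$ has a
standard basis with $e_k=S_k^{-1}\varphi$, where $S_k\in1+b\C[[b]]$. In
particular it has rank $k$.
\end{prop}

\parag{Proof} Start with $j=k$ and $\psi=\varphi$. Given $\psi$ of degree $j-1$,
write its leading coefficient as $t\,b^{\rho_j}S_j$ with $t\in\C^*$ and
$S_j\in1+b\C[[b]]$. Put
$$z_j:=S_j^{-1}\psi=t\,b^{\rho_j}\ell^{\,j-1}+g\,\ell^{\,j-2}+\cdots .$$
If $j=1$ then $(\theta-\rho_1)z_1=0$ and we stop. Otherwise
$$(\theta-\rho_j)z_j=\big((j-1)t\,b^{\rho_j}+(\theta-\rho_j)g\big)\ell^{\,j-2}
+\cdots ,$$
and $(\theta-\rho_j)g$ has no term in $b^{\rho_j}$. So this element has degree
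exactly $j-2$, and taking it as the next $\psi$ gives $\rho_{j-1}\leq\rho_j$.
The $z_j$ satisfy (\ref{z}) and have distinct degrees. Hence the $b^{k-j}z_j$
form a standard basis of $\A z_k=\A\varphi$. \fin

\parag{Remark} Take any standard basis of a theme $E\subset\Xi$. By (\ref{top}),
$e_j$ has degree $j-1$ and its leading coefficient lies in $\C^*b^{\lambda_j}$.
So $F_j$ consists of the elements of degree less than $j$, that is, of those
which generate a module of rank $\leq j$. A normal submodule of rank $j$ (one
with torsion-free quotient) therefore lies in $F_j$, and so equals $F_j$. Thus
$(F_j)$ is the only Jordan--H\"older sequence of $E$, and the numbers
$\lambda_j$ depend only on the isomorphism class of $E$. They are its fundamental
invariants. \hfill$\square$

\section{Canonical form.}

\subsection{Two lemmas.}

Fix a standard basis of $E$ and an index $j\in[1,k-1]$. Put
$H:=b^{\lambda_j}B=F_j/F_{j-1}$.

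\begin{lemma}\label{change}
Let $\xi\in F_j$ have class $u\in H$. There is exactly one standard basis with
$e'_k=e_k+\xi$ and $e'_i\in e_i+F_{i-1}$ for all $i$. Its coefficients satisfy
$$S'_i=S_i\quad(i>j),\qquad b^{\rho_j}(S'_j-S_j)=Q_ju .$$
\end{lemma}

\parag{Proof} Suppose that $e'_{i+1}\in e_{i+1}+F_i$ is known. Then
$$(a-\lambda_{i+1}b)e'_{i+1}=S_ie_i+(a-\lambda_{i+1}b)(e'_{i+1}-e_{i+1}).$$
Since $aF_i\subset bF_i+F_{i-1}$, this is an element of $F_i$ whose coordinate
on $e_i$ lies in $1+bB$. That coordinate must be $S'_i$, and division by it
gives $e'_i$. We end with $e'_1=e_1$.

If $i>j$ and $e'_{i+1}-e_{i+1}\in F_j$, the same formula gives $S'_i=S_i$ and
$e'_i-e_i\in F_j$. So the two bases have the same $P_j$, and
$P_j\xi=S'_je'_j-S_je_j$. Now pass to $H$ and divide by $b^{k-j}$. \fin

\begin{lemma}\label{suppl}
If the $c_i$ are invertible in $R$, then
$$b^{\rho_j}B=Q_jH\ \oplus\ b^{\rho_j}(R\otimes V_j),$$
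and the kernel of $Q_j$ on $H$ is $H\cap Rb^{\rho_k}$.
\end{lemma}

\parag{Proof} The monomials $b^{\rho_j+n}$, $0\leq n<k-j$, span a complement of
$H$ in $b^{\rho_j}B$. The operator $\theta-\rho_i$ multiplies $b^\mu$ by
$\mu-\rho_i$. If $\rho_i<\lambda_j$, it is therefore bijective on $b^nH$ for
each $n\geq0$. This settles the case $\rho_k<\lambda_j$, which is the case where
$q_j$ does not exist.

Otherwise let $h$ be the least index with $\rho_h\geq\lambda_j$. Then $h>j$ and
$\rho_h=\rho_j+q_j$, so we have to show that $H=Q_jH\oplus Rb^{\rho_h}$. For
$i\geq h$, the kernel of $\theta-\rho_i$ on $H$ is $Rb^{\rho_i}$, and its image
is the hyperplane $H_i$ of series with no term in $b^{\rho_i}$. For $h\leq i<k$
the invertibility of $c_i$ gives $H=H_{i+1}\oplus RS_ib^{\rho_i}$, that is,
$$H=S_i^{-1}H_{i+1}\oplus Rb^{\rho_i}.$$
Hence $(\theta-\rho_i)S_i^{-1}:H_{i+1}\to H_i$ is bijective. So $Q_{h-1}$ is the
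composite
$$H\xrightarrow{\ \theta-\rho_k\ }H_k\xrightarrow{\ \sim\ }H_{k-1}
\xrightarrow{\ \sim\ }\cdots\xrightarrow{\ \sim\ }H_h ,$$
which is onto, with kernel $Rb^{\rho_k}$. Finally $Q_j=GQ_{h-1}$, where the
product $G$ of the remaining factors is bijective on each $b^nH$. So
$G^{-1}b^{\rho_h}$ begins with an invertible multiple of $b^{\rho_h}$, and
$H=H_h\oplus R\,G^{-1}b^{\rho_h}$. It remains to apply $G$. \fin

\subsection{Existence.}

\begin{prop}\label{canon}
Let $E$ be an (a,b)-module over $R$ which has a standard basis and whose fibres
are themes. Then $E$ has a standard basis with $S_j\in R\otimes V_j$ for all
$j$. It can be chosen equal to the given basis at every point $x\in U$ where the
given coefficients satisfy $S_j(x)\in V_j$ for all $j$.
\end{prop}

\parag{Proof} By Proposition \ref{int}, the $c_i$ of any standard basis vanish
nowhere, so they are invertible. Treat $j=k-1,\dots,1$ in this order. By Lemma
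\ref{suppl} there is a unique $u\in b^{\lambda_j}B$ with no term in $b^{\rho_k}$
such that
$$b^{\rho_j}S_j+Q_ju\in b^{\rho_j}(R\otimes V_j).$$
Lemma \ref{change}, with $\xi=(b^{-\lambda_j}u)\,e_j$, brings $S_j$ into
$R\otimes V_j$ and keeps the $S_i$ with $i>j$. If $S_j(x)\in V_j$ already, the
uniqueness of $u$ over $\C$ gives $u(x)=0$, and this step changes nothing at
$x$. \fin

\section{Stable themes.}

In this section $R=\C$, and $E\subset\Xi$ is a theme with a standard basis. We
assume $k\geq2$, since in rank $1$ every theme is stable and $\cS$ is a point.

\subsection{Uniqueness of the canonical form.}

\begin{lemma}\label{N}
The theme $E$ is stable if and only if $NE\subset E$.
\end{lemma}

\parag{Proof} Each $\theta-\rho_i$ has a one-dimensional kernel in $\Xi$, so the
kernel of $Q_0$ has dimension at most $k$. It contains the independent elements
$e_k,Ne_k,\dots,N^{k-1}e_k$, which therefore span it. An endomorphism of $E$
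sends $e_k$ into this kernel, so it is the restriction of $g(N)$ for some
polynomial $g$. By Proposition \ref{diff}, $g(N)E$ has rank $k-1$ exactly when
$0$ is a simple root of $g$. In that case $N$ is a polynomial in $g(N)$ modulo
$N^k$, so $g(N)E\subset E$ implies $NE\subset E$. For the converse take
$g(N)=N$. \fin

\begin{thm}\label{unique}
If $E$ is stable, two standard bases of $E$ with coefficients in $\cS$ have the
same coefficients.
\end{thm}

\parag{Proof} Call them $(e_i)$ and $(e'_i)$. By the remark in 1.2,
$e'_i\in t_ie_i+F_{i-1}$ with $t_i\in\C^*$. Modulo $bE$ we have
$ae_{i+1}\equiv e_i$ and $ae'_{i+1}\equiv e'_i$, so the $t_i$ are all equal.
After rescaling they are equal to $1$.

Suppose that $\xi:=e'_k-e_k$ lies in $F_j$ with $j\geq1$, as it does for
$j=k-1$. Let $u$ be its class in $F_j/F_{j-1}$. Lemma \ref{change} gives
$Q_ju\in b^{\rho_j}V_j$. By Lemma \ref{suppl}, $Q_ju=0$ and $u\in\C b^{\rho_k}$.
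Now $N^{k-j}e_k$ lies in $F_j$ by Lemma \ref{N}, and by (\ref{top}) its class is
a non-zero multiple of $b^{\rho_k}$. So $\xi-\tau N^{k-j}e_k\in F_{j-1}$ for
some $\tau\in\C$. Replace $(e_i)$ by its image under the automorphism
$1+\tau N^{k-j}$ of $E$. This keeps the coefficients and the classes of the
$e_i$ in $F_i/F_{i-1}$, and now $\xi\in F_{j-1}$.

After $k-1$ steps $\xi=0$, and the two bases coincide by Lemma
\ref{change}. \fin

\subsection{A sufficient condition.}

\begin{thm}\label{gaps}
If $p_j\geq k-1$ for all $j$, then $E$ is stable.
\end{thm}

\parag{Proof} Since $z_j$ has degree $j-1$, we can write
$Nz_j=\sum_{i<j}n_{i,j}z_i$ with $n_{i,j}\in\C((b))$. Put $n_{i,i}:=0$. As
$Ne_k=\sum_in_{i,k}\,b^{i-k}e_i$, Lemma \ref{N} says that
\begin{equation}\label{crit}
E\text{ is stable}\iff n_{i,k}\in b^{k-i}\C[[b]]\ \text{ for all }i<k .
\end{equation}
Apply $N$ to (\ref{z}) and compare the coordinates on $z_i$. For $i<j$ this
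gives
\begin{equation}\label{rec}
\big(b\,\partial_b-(\rho_j-\rho_i)\big)\,n_{i,j}=S_{j-1}\,n_{i,j-1}-S_i\,n_{i+1,j}.
\end{equation}
Let $p:=\min p_h$. As $\rho_j-\rho_i\geq p$, the operator on the left multiplies
each $b^m$ with $m<p$ by a non-zero number. By induction on $j-i$, all $n_{i,j}$
lie in $b^p\C[[b]]$. When $p\geq k-1$, (\ref{crit}) shows that $E$ is
stable. \fin

\parag{Remark} Formulas (\ref{crit}) and (\ref{rec}), and the inclusion
$n_{i,j}\in b^p\C[[b]]$, hold for every theme. Moreover
$n_{i,i+1}=c_ib^{p_i}$ by (\ref{top}). \hfill$\square$

\section{Holomorphic families of themes.}

\subsection{Definitions.}

As in [B.09b], parameter spaces are reduced. A {\bf family of themes} over $X$
is a locally free $\cO_X[[b]]$-module $\mathbb{E}$ of finite rank, with an
operator $a$ as in 1.1, whose fibres $E(x)$ are themes. It is {\bf holomorphic}
if it is locally isomorphic to the module $\sum_\nu\cO_U[[b]]\,a^\nu\varphi$ for
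some $\varphi\in\Xi_{\cO(U)}$ such that $\varphi,a\varphi,\dots,a^{k-1}\varphi$
is a basis of this module. The pull-back by a holomorphic map is obtained by
pulling back the matrix of $a$.

A holomorphic family $\mathbb{E}$ is {\bf versal} at $x_0$ if the following
holds. For each holomorphic family $\mathbb{G}$ over a space $Y$ and each
$y_0\in Y$ with $G(y_0)\simeq E(x_0)$, there is a holomorphic germ
$f:(Y,y_0)\to(X,x_0)$ such that $\mathbb{G}\simeq f^*\mathbb{E}$ near $y_0$. The
family is {\bf universal} at $x_0$ if, in addition, this germ is always unique.

The standard family is the free $\cO_{\cS}[[b]]$-module defined by (\ref{e}),
the $S_j$ being the components of $\sigma$.

\subsection{The standard family is versal.}

\begin{lemma}\label{frob}
Let $Q\in B[\theta]$ have order $k$ and be congruent to
$\prod_{j=1}^k(\theta-\rho_j)$ modulo $b$. There are unique
$S_0,\dots,S_k\in1+bB$ such that
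$$Q=S_0\,(\theta-\rho_1)S_1^{-1}\cdots(\theta-\rho_k)S_k^{-1}.$$
\end{lemma}

\parag{Proof} The case $k=0$ is trivial. For $k\geq1$, such a factorization
forces $Q(b^{\rho_k}S_k)=0$. Write $Q=\sum_mb^mI_m(\theta)$ with
$I_m\in R[\theta]$, and $S_k=\sum_ns_nb^n$ with $s_0=1$. Since $I_0(\rho_k)=0$,
the equation becomes
$$I_0(\rho_k+n)\,s_n=-\sum_{m=1}^nI_m(\rho_k+n-m)\,s_{n-m}\qquad(n\geq1).$$
As $\rho_k$ is the largest root of $I_0$, the numbers $I_0(\rho_k+n)$ are not
zero, and there is exactly one solution $S_k$. The operator $QS_k$ kills
$b^{\rho_k}$, so its remainder on right division by $\theta-\rho_k$ is zero.
Thus $QS_k=\tilde Q\,(\theta-\rho_k)$ for a unique $\tilde Q\in B[\theta]$, and
induction applies to $\tilde Q$. \fin

\begin{thm}\label{main}
The standard family is a holomorphic family of themes with invariants
$\lambda_1,p_1,\dots,p_{k-1}$. Every theme with these invariants is isomorphic
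to one of its fibres, and it is versal at each point of $\cS$.
\end{thm}

\parag{Proof} Apply Proposition \ref{int} with $R=\cO(\cS)$ and $t=1$. The $c_j$
vanish nowhere, so by (\ref{top}) the map $e_j\mapsto b^{k-j}z_j$ is injective
over each open set and on each fibre. Hence the family is holomorphic, with
$\varphi=z_k$. Its invariants are the given ones by the remark in 1.2. The
second assertion follows from Propositions \ref{diff} and \ref{canon} with
$R=\C$.

Now let $\mathbb{G}$ be any family of themes over $Y$, and fix an isomorphism
$G(y_0)\simeq E(\sigma)$. Choose a local section $e$ whose value at $y_0$ is the
generator $e_k$ of $E(\sigma)$. On a small connected neighbourhood $U$ of $y_0$
the sections $e,ae,\dots,a^{k-1}e$ form a basis, because the constant term of
their determinant is not zero at $y_0$. Put $R=\cO(U)$. There is a unique monic
$P\in B[a]$ of degree $k$ with $Pe=0$. Then $Q:=b^{-k}P$ is monic of order $k$
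in $\theta$, with coefficients in $B[b^{-1}]$.

For $y\in U$, Proposition \ref{diff} shows that the generator $e(y)$ of the
theme $G(y)$ is killed by an operator $P_0S_k^{-1}$, whose $\rho_j$ and $S_j$
depend on $y$. Once made monic, this operator must be $P(y)$. So $Q(y)$ has no
pole in $b$, and modulo $b$ it is a polynomial in $\theta$ with rational
coefficients. As $U$ is reduced, $Q\in B[\theta]$. As $U$ is connected, these
rational coefficients are constant. At $y_0$ we have
\begin{equation}\label{base}
Q(y_0)=S_1\cdots S_{k-1}\,Q_0\qquad\text{with }(S_1,\dots,S_{k-1})=\sigma .
\end{equation}
Hence $Q\equiv\prod(\theta-\rho_j)$ modulo $b$, for the $\rho_j$ of the standard
family.

Lemma \ref{frob} now provides $S_0,\dots,S_k\in1+bB$ with $P=S_0P_0S_k^{-1}$. By
(\ref{base}) and the uniqueness in that lemma, $(S_1,\dots,S_{k-1})$ takes the
value $\sigma$ at $y_0$. Put
$$e_k:=S_k^{-1}e,\qquad e_j:=S_j^{-1}(a-\lambda_{j+1}b)e_{j+1}\quad(1\leq j<k).$$
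Then $(a-\lambda_1b)e_1=0$, and $e_j\equiv a^{k-j}e$ modulo $b$. So this is a
standard basis of $\mathbb{G}$ over $U$. Proposition \ref{canon} replaces it by
one whose coefficients define a holomorphic map $f:U\to\cS$ with
$f(y_0)=\sigma$. This basis identifies $\mathbb{G}|_U$ with the pull-back of the
standard family by $f$. \fin

\parag{Remark} The proof did not assume $\mathbb{G}$ holomorphic. So every
family of themes is locally a pull-back of a standard family. It is therefore
holomorphic, with $\varphi=z_k\circ f$. \hfill$\square$

\begin{cor}\label{universal}
Suppose that all themes with invariants $\lambda_1,p_1,\dots,p_{k-1}$ are
stable, as is the case when every $p_j$ is at least $k-1$. Then each of them
occurs exactly once in the standard family, and this family is universal.
\end{cor}

\parag{Proof} Each occurs exactly once by Theorems \ref{main} and \ref{unique}.
So $f(y)$ is determined by $G(y)$, and a holomorphic map on a reduced space is
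determined by its values. The particular case is Theorem \ref{gaps}. \fin

\subsection{A counter-example.}

The example, and the idea of differentiating in $\gamma$, come from [B.09b],
4.4. Take $k=3$ and $p_1=p_2=1$, so that $\lambda_1=\lambda_2=\lambda_3$. The
points of $\cS$ are the triples $(\alpha,\beta,\gamma)\in(\C^*)^2\times\C$, with
$S_1=1+\beta b+\gamma b^2$ and $S_2=1+\alpha b$.

\begin{prop}\label{counter}
The theme $E(\alpha,\beta,\gamma)$ is stable if and only if $\alpha=\beta$. No
holomorphic family is universal at a point whose fibre is one of these stable
themes.
\end{prop}

\parag{Proof} We have $n_{1,2}=\beta b$ and $n_{2,3}=\alpha b$, so (\ref{rec})
gives $n_{1,3}\equiv(\alpha-\beta)b$ modulo $b^2$. The first assertion follows
from (\ref{crit}).

For $t\in\C$, substitution in (\ref{e}) shows that
$$e_1,\qquad e_2+t\big(1+(\beta-\alpha)b\big)e_1,\qquad
e_3+te_2+t\big(\alpha(\beta-\alpha)-\gamma\big)b\,e_1$$
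is a standard basis with parameters $(\alpha,\beta,\gamma+t(\beta-\alpha))$.
Suppose that a family over $X$ is universal at $x_0$, with fibre $E(\sigma_0)$,
where $\sigma_0=(\alpha_0,\alpha_0,\gamma_0)$. Let $f:(\cS,\sigma_0)\to(X,x_0)$
induce the standard family. The two germs
$$f(\alpha,\beta,\gamma)\quad\text{and}\quad
f(\alpha,\beta,\gamma+t(\beta-\alpha))$$
at $(\sigma_0,0)\in\cS\times\C$ induce isomorphic families, so they are equal.
Embed $(X,x_0)$ in some $\C^n$ and differentiate at $t=0$. We get
$(\beta-\alpha)\,\partial_\gamma f=0$, hence $\partial_\gamma f=0$. So the
stable themes $E(\alpha_0,\alpha_0,\gamma)$ with $\gamma$ near $\gamma_0$ are
all isomorphic. This contradicts Theorem \ref{unique}. \fin

\section{Appendix.}

\subsection{The condition on the roots is necessary.}

This complement is not used above.

\begin{prop}
Let $k\geq2$ and $p:=\min p_h<k-1$. If $p=0$, no $E(\sigma)$ is stable. If
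$p\geq1$, the parameters of the stable $E(\sigma)$ lie in the zero set of a
non-zero linear form in $c_1,\dots,c_{k-1}$. Hence all themes with given
invariants are stable if and only if every $p_j$ is at least $k-1$.
\end{prop}

\parag{Proof} Let $L:=\bigoplus_j\C[[b]]z_j$, and note that $\theta$ preserves
$bL$. If $E(\sigma)$ is stable, then $Nz_k\in F_{k-1}\subset bL$. By (\ref{z}),
all $Nz_j$ lie in $bL$. Since $n_{h,h+1}=c_hb^{p_h}$, this forces $p\geq1$.

Let $p\geq1$, and let $\nu_{i,j}$ be the coefficient of $b^p$ in
$n_{i,j}\in b^p\C[[b]]$. Then $\nu_{h,h+1}$ equals $c_h$ if $p_h=p$, and $0$
otherwise. For $j-i\geq2$ we have $\rho_j-\rho_i>p$, and (\ref{rec}) gives
$$(\rho_j-\rho_i-p)\,\nu_{i,j}=\nu_{i+1,j}-\nu_{i,j-1}.$$
By induction on $j-i$,
$$\nu_{i,j}=\sum_{i\leq h<j,\ p_h=p}(-1)^{j-1-h}\,\kappa_{i,j,h}\,c_h ,$$
where the $\kappa_{i,j,h}$ are positive numbers independent of $\sigma$. So
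$\nu_{1,k}$ is a non-zero linear form in the $c_h$, which range freely over
$\C^*$. As $p<k-1$, criterion (\ref{crit}) shows that it vanishes whenever
$E(\sigma)$ is stable. The last assertion follows with Theorem \ref{gaps}. \fin

\section{References.}

\begin{itemize}

\item{[B.93]} Barlet, D. \textit{Th\'eorie des (a,b)-modules I}, Univ. Ser.
Math., Plenum (1993), p.~1--43.

\item{[B.05]} Barlet, D. \textit{Module de Brieskorn et formes hermitiennes pour
une singularit\'e isol\'ee d'hypersurface}, Revue Inst. E. Cartan (Nancy) 18
(2005), p.~19--46.

\item{[B.09a]} Barlet, D. \textit{P\'eriodes \'evanescentes et (a,b)-modules
monog\`enes}, Boll. Unione Mat. Ital. (9) II (2009).

\item{[B.09b]} Barlet, D. \textit{Le th\`eme d'une p\'eriode \'evanescente},
arXiv:0912.0135.

\item{[B.11]} Barlet, D. \textit{The theme of a vanishing period},
arXiv:1110.1353.

\item{[B.15]} Barlet, D. \textit{Holomorphic families of $[\lambda]$-primitive
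themes}, arXiv:1508.02979.

\item{[B.21]} Barlet, D. \textit{Why (a,b)-modules, frescos and themes?},
arXiv:2102.05350.

\item{[Bo.13]} Bogner, M. \textit{Algebraic characterization of differential
operators of Calabi--Yau type}, arXiv:1304.5434.

\item{[Fl.1879]} Floquet, G. \textit{Sur la th\'eorie des \'equations
diff\'erentielles lin\'eaires}, Th\`ese, Gauthier-Villars, Paris (1879).

\item{[Fr.1873]} Frobenius, G. \textit{Ueber die Integration der linearen
Differentialgleichungen durch Reihen}, J. reine angew. Math. 76 (1873),
p.~214--235.

\end{itemize}

\end{document}
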